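\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\expit}{\operatorname{expit}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\sn}[1]{\lVert #1\rVert_\infty}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hp}{\hat\pi}
\newcommand{\tp}{\tilde\pi}
\newcommand{\la}{\lessapprox}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\Veff}{V_{\mathrm{eff}}}

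\begin{document}

\title{Asymptotics and Efficiency of Matching on a\\ Nonparametrically Estimated Propensity Score}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Propensity score matching compares treated and control units whose fitted probabilities of treatment are close. The distribution theory of caliper and nearest neighbour matching has required these probabilities to be known or to follow a parametric model. We remove this requirement. For any estimator of the propensity score that satisfies conditions on accuracy, stability and complexity, fitted on the very sample that is matched, we show that the error of the matching estimator has three parts: the average of the efficient influence function, one explicit weighted average of the first-step residuals, and an asymptotically independent normal term. The second part is negligible for spline logit and local polynomial estimators. The third is negligible when the number of matches diverges. Matching with a caliper of order $\log n/n$ therefore attains the semiparametric efficiency bounds for the average treatment effect and for the effect on the treated, without an outcome model, bias correction or sample splitting. We also obtain the limit distribution for a fixed number of neighbours, and asymptotic confidence intervals in both cases.
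\end{abstract}

\section{Introduction}

Propensity score matching estimates a causal effect in two steps. First, the probability of treatment given the covariates is fitted (Rosenbaum and Rubin, 1983). Second, the missing potential outcome of each unit is imputed from units of the other group with a similar fitted score: those within a \emph{caliper}, or a given number of nearest neighbours. If the model of the first step is wrong, the result is in general inconsistent, so one would like that step to be nonparametric. Kormos, van der Pas and van der Vaart (2023) analyse caliper matching on a parametric score fitted on a separate sample. They end by asking what happens when the score is fitted in the same sample, and when it is fitted nonparametrically.

Our contribution is to answer both questions together, for caliper and for nearest neighbour matching. Theorem~\ref{thm:main} shows how a general first step affects the matching estimator: to first order, it does so only through one weighted average of its residuals. Theorems~\ref{thm:ate} and~\ref{thm:att} deduce that caliper matching on a spline logit or local polynomial fit attains the efficiency bounds of Hahn (1998) for the Average Treatment Effect (ATE) and the Average Treatment Effect on the Treated (ATT). This is the counterpart for matching of the theorem of Hirano, Imbens and Ridder (2003) for weighting. The outcome regressions need not be functions of the propensity score.

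The large sample theory of nearest neighbour matching is due to Abadie and Imbens (2006). Abadie and Imbens (2016) treat a parametric score with a discretised maximum likelihood estimator, and He and Han (2023) let the number of neighbours diverge in that setting. In He and Han (2023), as in Kormos et al.\ (2023), efficiency is obtained when the propensity score is a sufficient reduction of the covariates for the outcome. Ulloa-P\'erez, Carone and Luedtke (2024) add to a correct logit model one covariate, learnt from the outcomes of a separate sample, and again discretise. Their optimal covariate is the weight function in our expansion, and their optimal variance is the one we obtain for a fixed number of neighbours. Efficiency has also been reached by correcting covariate matching with an outcome regression (Lin, Ding and Han, 2023) and by matching for balance (Wang and Zubizarreta, 2023). Liu and Qin (2022) and Xu and Otsu (2022) match on the ties of an isotonic fit in one covariate or index. To our knowledge, no limit distribution was available for caliper or nearest neighbour matching on a nonparametric estimate of a multivariate propensity score.

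Nonparametric first steps have been studied when the second step is a smooth regression on the score. Heckman, Ichimura and Todd (1998) analyse kernel matching. Hahn and Ridder (2013) show by a pathwise derivative calculation that regression on a nonparametric score has the efficient influence function, and Mammen, Rothe and Schienle (2016) give conditions for the corresponding limit theorem. Such limit theorems expand a smooth kernel in the first-step error, which must be small compared to the bandwidth. Matching is the opposite situation. Its window is of order about $1/n$, whereas the first-step error is of order $n^{-1/2}$ or larger. Matches on the fitted and on the true score are then essentially unrelated, and there is no expansion of one around the other.

We proceed by revealing the covariates one binary digit at a time. A digit of size $2^{-k}$ moves a stable fit by $2^{-k}\beta_n$, where $\beta_n$ measures the influence of one observation. After averaging over the finer digits, a matching statistic is smooth in the score at scale $2^{-k}$. The two scales cancel, and the dependence of the fit on the sample costs about $n\beta_n=o(\sqrt n)$ at every level. The resulting decoupling statement, Lemma~\ref{lem:dec}, is not specific to matching. Several ingredients are borrowed. Chen, Syrgkanis and Austern (2022) use stability of order $o(n^{-1/2})$ in place of sample splitting for orthogonal moment conditions. Interpolation along random orderings and its use for normal approximation come from Chatterjee (2008), and add-one costs from geometric probability (Penrose and Yukich, 2001). Lemma~\ref{lem:ant} is a discrete form of the second moment formula for the Skorokhod integral (Nualart, 2006).

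Our assumptions on the population are primitive. In particular, the density of the propensity score may vanish, as it typically does at the ends of its support. With $K$ covariates, it is enough for the spline logit that the propensity score has more than $K$ derivatives and a nondegenerate gradient, and that the outcome regressions are Lipschitz.

Section~\ref{sec:prelim} sets out the framework and the estimator. Section~\ref{sec:asym} states the results, and Section~\ref{sec:conc} concludes. The appendices contain the variance estimators and all proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Framework}

Let $D\in\{0,1\}$ be the treatment, $X$ the covariates, $Y^0,Y^1$ the potential outcomes and $Y=Y^D$ the observed outcome. With $\theta_d=\E Y^d$, the estimands are
\[
\tau=\theta_1-\theta_0,\qquad \tau_\rt=\E[Y^1-Y^0\mid D=1].
\]
The propensity score is $\pi(x)=\PP(D=1\mid X=x)$, and $p_1=\E D$. We write $q_1(p)=p$, $q_0(p)=1-p$ and $\pi_d=q_d(\pi)$, and we put
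\begin{gather*}
\mu_d(x)=\E[Y\mid D=d,X=x],\\
m_d(p)=\E[Y\mid D=d,\pi(X)=p],\qquad \sigma_d^2(p)=\Var[Y\mid D=d,\pi(X)=p].
\end{gather*}

\begin{assumption}[Unconfoundedness]\label{a:ucf}
For $d\in\{0,1\}$, $Y^d$ is independent of $D$ given $X$.
\end{assumption}

\begin{assumption}[Covariates and Propensity Score]\label{a:x}
(i) $X$ takes values in $[0,1]^K$, $K\ge2$, where it has a Lipschitz density bounded away from zero.
(ii) $\pi:[0,1]^K\to(0,1)$ has a Lipschitz gradient.
(iii) $\PP(\|\nabla\pi(X)\|\le y)\le Cy^3$ for some $C$ and all $y>0$.
\end{assumption}

\noindent Part (iii) limits the flat parts of the score. It holds if $\pi$ has no critical point, as in logit and probit models with a nonzero slope. For $K\ge3$ it also holds for every twice continuously differentiable $\pi$ whose critical points are nondegenerate, and hence for a generic smooth $\pi$.

\begin{assumption}[Outcome]\label{a:y}
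The $\mu_d$ are Lipschitz and $\E[Y^4\mid D,X]$ is bounded.
\end{assumption}

\subsection{Matching Estimator}

We observe independent copies $(Y_i,D_i,X_i)$, $i\in[n]=\{1,\dots,n\}$, with empirical measure $\Pn$ and empirical process $\Gn$. Put $W_i=(D_i,X_i)$ and $\mathbf W=(W_i)_{i\in[n]}$. Let $\hp=\hp_{\mathbf W}$ be an estimator of $\pi$ computed from $\mathbf W$, and $\hp_d=q_d(\hp)$.

Fix a caliper $\delta\ge0$ and a minimal number of matches $M\ge1$. Let $\varrho_i$ be the distance from $\hp(X_i)$ to the $M$th closest fitted score in the other group, infinite if there is none. The match set and the weight of unit $i$ are
\begin{equation}\label{eq:rule}
\J(i)=\{j:D_j\ne D_i,\ |\hp(X_j)-\hp(X_i)|\le\delta\vee\varrho_i\},\qquad w_i=\sum_{j:\,i\in\J(j)}\frac1{|\J(j)|}.
\end{equation}
For $\delta=0$ this is nearest neighbour matching. For $M=1$ and $\delta>0$ it is caliper matching, where a unit with an empty caliper receives its nearest neighbour, as in Dehejia and Wahba (2002). Imputing each missing outcome by the average over the match set gives
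\[
\hat\theta_d=\frac1n\sum_{i\in[n]}\ind{D_i=d}(1+w_i)Y_i,\qquad
\hat\tau=\hat\theta_1-\hat\theta_0,\qquad \hat\tau_\rt=\frac{\Pn Y-\hat\theta_0}{\Pn D}.
\]
Thus $\hat\tau_\rt$ is the mean difference between the treated units and their matches. Averages over empty sets are zero.

\section{Asymptotics}\label{sec:asym}

We specify the caliper (Section~\ref{ss:cal}), give the general expansion (Section~\ref{ss:gen}), derive efficiency from it (Section~\ref{ss:eff}), and construct confidence intervals (Section~\ref{ss:var}).

\subsection{Caliper Choice}\label{ss:cal}

\begin{assumption}[Caliper and Number of Matches]\label{a:cal}
The sequences $\delta=\delta_n$ and $M=M_n$ are deterministic, and one of the following holds.

(C) $M+n\delta\to\infty$ and $\log(M+n\delta)=o(\log n)$.

(N) $M$ is fixed and $\delta=0$.
\end{assumption}

\noindent Case (C) includes any constant multiple of $\log n/n$, the deterministic caliper of Kormos et al.\ (2023). Case (N) is that of Abadie and Imbens (2006, 2016).

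\begin{remark}[Empty Calipers]
Kormos et al.\ (2023) let units with an empty caliper contribute zero. Their estimator equals ours with $M=1$ when no caliper is empty. They assume that the density of the score is bounded below, and without this assumption the convention matters. Let $X$ be uniform on $[0,1]^2$, let $\pi(x)=(1+x_1+x_2)/4$ be known, and let $Y=D$. A fraction of order $(\log n)^{-2}$ of the scores lies within $1/\log n$ of $1/4$. For $\delta\asymp\log n/n$, each of these units has an empty caliper with probability bounded away from zero. Omitting them causes a bias of at least the order $(\log n)^{-2}$.
\end{remark}

\subsection{Stable Propensity Score Estimators}\label{ss:gen}

We call an event \emph{negligible} if its probability is $O(n^{-a})$ for every $a$. Possible values of $\mathbf W$ are denoted by $\mathbf v=(v_i)_{i\in[n]}$, and $\|\cdot\|$ is the Euclidean norm.

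\begin{assumption}[Estimator of the Propensity Score]\label{a:fit}
There are $\epsilon>0$ and sets $\Omega_n$ such that $\{\mathbf W\notin\Omega_n\}$ is negligible and the following hold for large $n$.

(i) Accuracy. The $\hp_{\mathbf v}$, $\mathbf v\in\Omega_n$, have Lipschitz gradients, with a constant not depending on $n$ or $\mathbf v$, and
\[
\sn{\hp_{\mathbf v}-\pi}\le r_n,\qquad \sn{\nabla\hp_{\mathbf v}-\nabla\pi}\le\rho_n,\qquad\text{where } r_n\le\rho_n,\quad r_n\rho_n\le n^{-1/2-\epsilon}.
\]

(ii) Stability. If $\mathbf v,\mathbf v'\in\Omega_n$ differ only in unit $i$, then, with $\beta_n=n^{-1/2-\epsilon}$,
\[
\sn{\hp_{\mathbf v}-\hp_{\mathbf v'}}\le\beta_n\|v_i-v_i'\|,\qquad \sn{\nabla\hp_{\mathbf v}-\nabla\hp_{\mathbf v'}}\le\beta_n.
\]

(iii) Complexity. The set $\{\hp_{\mathbf v}:\mathbf v\in\Omega_n\}$ is covered by $\exp(n^{1-\epsilon})$ balls of radius $n^{-2}$ in the supremum norm.
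\end{assumption}

\noindent Part (i) is a version of the familiar $n^{-1/4}$ rate condition. Part (iii) allows almost $n$ effective parameters, so it is far from a Donsker condition. No linear expansion or limit distribution of $\hp$ is assumed.

Define the efficient influence function of $\theta_d$ and a weight function by
\[
\chi_d=\mu_d(X)-\theta_d+\frac{\ind{D=d}(Y-\mu_d(X))}{\pi_d(X)},\qquad
A_d(x)=\frac{\mu_d(x)-m_d(\pi(x))}{\pi_d(x)}.
\]
Put $U_d=0$ in case (C), and in case (N) put
\[
U_d=\frac1{2M}\E\left[\sigma_d^2(\pi(X))\left(\frac1{\pi_d(X)}-\pi_d(X)\right)\right].
\]

\begin{theorem}[Expansion for Estimated Propensity Score]\label{thm:main}
Suppose that Assumptions~\ref{a:ucf}--\ref{a:fit} hold. Then, for $d\in\{0,1\}$,
\begin{equation}\label{eq:main}
\sqrt n(\hat\theta_d-\theta_d)=\Gn\chi_d+\sqrt n\,\Pn\big[A_d(X)(\ind{D=d}-\hp_d(X))\big]+\Xi_{nd},
\end{equation}
where, for every square-integrable function $\varphi$ of $(Y,D,X)$,
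\[
(\Gn\varphi,\Xi_{n0},\Xi_{n1})\rightsquigarrow\N\big(0,\operatorname{diag}(\Var\varphi,U_0,U_1)\big)\quad\text{as }n\to\infty.
\]
\end{theorem}

The function $A_d$ describes the part of the outcome regression that the propensity score does not capture. The second term in \eqref{eq:main} measures how well the fit balances it. The term $\Xi_{nd}$ comes from the local randomness of the matches. Its value depends on $\hp$ in a discontinuous way, but its limit distribution is the same for every first step.

\subsection{Semiparametric Efficiency}\label{ss:eff}

A flexible fit balances $A_d$ without knowing it. We show this for two standard estimators. Here $C^s$ is the H\"older class of order $s$ on $[0,1]^K$.

\begin{example}[Admissible Estimators]\label{ex}
Let $\pi\in C^s$, and let $J\asymp n^\alpha$ be an integer.

(a) Spline logit. The estimator $\hp$ is the maximum likelihood fit of a logistic regression of $D$ on tensor product splines of degree $\lceil s\rceil$, with $J$ equal intervals on each axis. We require
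\[
\frac1{2(s+t)}<\alpha<\frac1{2(K+1)}
\]
for some $t\in[1,s-1]$. If $t>1$, we also require each $\mu_d-m_d\circ\pi$ to agree almost everywhere with a function in $C^t$.

(b) Local polynomial. The estimator $\hp$ is the local polynomial regression of $D$ on $X$ of degree $\lceil s\rceil$ with bandwidth $1/J$. The kernel is nonnegative, compactly supported, infinitely differentiable and positive at zero. We require $1/(2s)<\alpha<1/(2(K+1))$.
\end{example}

\noindent In (a), the choice $t=1$ is possible whenever $s>K$, and it adds no condition on the outcome. If $t>K/2$ is possible, then $\alpha=1/(2s+K)$ is admissible, so the fit need not be undersmoothed.

\begin{proposition}[Admissible Estimators]\label{prop:ex}
Under Assumptions~\ref{a:ucf}--\ref{a:y}, both estimators of Example~\ref{ex} satisfy Assumption~\ref{a:fit}. Moreover, with $P$ the law of $X$, each of $\Pn[A_d(\hp-\pi)]$ and $\int A_d(\hp-\pi)\,dP$ equals $\Pn[A_d(D-\pi)]+o_P(n^{-1/2})$.
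\end{proposition}

The efficiency bounds of Hahn (1998) for an unknown propensity score are
\[
\Veff=\E(\chi_1-\chi_0)^2,\qquad V_{\rt,\mathrm{eff}}=p_1^{-2}\,\E(Y-\theta_0-\chi_0-\tau_\rt D)^2.
\]

\begin{theorem}[Asymptotic Normality and Efficiency (ATE)]\label{thm:ate}
Suppose that Assumptions~\ref{a:ucf}--\ref{a:cal} hold and $\hp$ is as in Example~\ref{ex}. Then
\[
\sqrt n(\hat\tau-\tau)\rightsquigarrow\N(0,V),\qquad V=\Veff+U_0+U_1.
\]
In particular, $\hat\tau$ is semiparametrically efficient in case (C).
\end{theorem}

\begin{theorem}[Asymptotic Normality and Efficiency (ATT)]\label{thm:att}
Under the same conditions,
\[
\sqrt n(\hat\tau_\rt-\tau_\rt)\rightsquigarrow\N(0,V_\rt),\qquad V_\rt=V_{\rt,\mathrm{eff}}+U_0/p_1^2.
\]
In particular, $\hat\tau_\rt$ is semiparametrically efficient in case (C).
\end{theorem}

Efficiency comes from using one sample for both steps. To quantify this, let
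\[
V_A=\E\big[\pi(X)(1-\pi(X))(A_0(X)+A_1(X))^2\big].
\]

\begin{proposition}[Variance Comparison]\label{prop:split}
Under the same conditions, $\sqrt n(\hat\tau-\tau)\rightsquigarrow\N(0,V+V_A)$ if we match on the true score. If we match on the estimator of Example~\ref{ex} computed from an independent sample of size $n$, the limit is $\N(0,V+2V_A)$.
\end{proposition}

\noindent The first variance is that of Kormos et al.\ (2023) in case (C), and that of Abadie and Imbens (2006) in case (N). Sample splitting thus doubles the excess variance of matching on the true score, besides requiring twice as many observations.

\subsection{Variance Estimation}\label{ss:var}

Let $\hat\mu_d$ and $\hat m_d$ be the estimators of $\mu_d$ and $m_d$ in Appendix~\ref{app:var}. They enter only the standard errors. Let $\hat\chi_d$ be $\chi_d$ with $\hat\mu_d,\hat\theta_d,\hp_d$ plugged in, and put
\begin{gather*}
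\hat U_d=\frac1n\sum_{i\in[n]}\ind{D_i=d}\Big(1+w_i-\frac1{\hp_d(X_i)}\Big)^2\big(Y_i-\hat m_d(\hp(X_i))\big)^2,\\
\hat V=\Pn(\hat\chi_1-\hat\chi_0)^2+\hat U_0+\hat U_1,\qquad
\hat V_\rt=\frac{\Pn(Y-\hat\theta_0-\hat\chi_0-\hat\tau_\rt D)^2+\hat U_0}{(\Pn D)^2}.
\end{gather*}
The formulae are the same in cases (C) and (N).

\begin{proposition}[Consistent Variance Estimators]\label{prop:var}
Under the conditions of Theorem~\ref{thm:ate}, $\hat V\to V$ and $\hat V_\rt\to V_\rt$ in probability.
\end{proposition}

\begin{corollary}[Asymptotic Confidence Intervals]\label{cor}
Suppose in addition that $V,V_\rt>0$, and let $z_{1-a/2}$ be the standard normal quantile of order $1-a/2$. The intervals $\hat\tau\pm z_{1-a/2}(\hat V/n)^{1/2}$ and $\hat\tau_\rt\pm z_{1-a/2}(\hat V_\rt/n)^{1/2}$ cover $\tau$ and $\tau_\rt$, respectively, with probability tending to $1-a$.
\end{corollary}

\section{Conclusion}\label{sec:conc}

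Caliper and nearest neighbour matching remain asymptotically normal at the parametric rate when the propensity score is fitted by spline logit or local polynomials on the matched sample. With a slowly diverging number of matches, both are efficient. More generally, Theorem~\ref{thm:main} reduces the analysis of matching on a stable fit to that of one average of its residuals.

We do not claim that the smoothness conditions are minimal. The results do not cover discrete covariates, data-dependent calipers, polynomially many matches, or discontinuous fits such as trees.

\appendix

\section{Variance Estimation}\label{app:var}

Divide $[0,1]$ into $\lceil\log n\rceil$ equal intervals, and $[0,1]^K$ into their products. On each product cell, let $\hat\mu_d$ be the mean outcome of the units with $D_i=d$ and $X_i$ in the cell. On each interval, let $\hat m_d$ be the mean outcome of the units with $D_i=d$ and $\hp(X_i)$ in the interval. Set an estimate to zero if it would be based on fewer than $n^{9/10}$ units. We use only that
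\begin{equation}\label{eq:nuis}
\sn{\hat\mu_d}+\sn{\hat m_d}=O_P(1),\qquad \Pn(\hat\mu_d-\mu_d)^2+\Pn(\hat m_d\circ\hp-m_d\circ\pi)^2=o_P(1),
\end{equation}
so any other estimators with these properties may be substituted.

\section{Proofs}

We fix notation, prove the results of Section~\ref{sec:asym}, and then prove the supporting Lemmas~\ref{lem:dist}--\ref{lem:mom}. Constants $c,C>0$ may change from line to line, and $n$ is large. We write $x\lesssim y$ for $x\le Cy$, and $x\la y$ for $x\le n^{o(1)}y$ with a deterministic $o(1)$. Bounds are uniform in the functions $g$, levels $k$ and sets $S$ introduced below. Negligible events do not affect the moment bounds, because they are only discarded for statistics bounded by a power of $n$.

\paragraph{Fitted scores.}
We may assume $\epsilon\le1/10$, and we put $\gamma=\epsilon/4$. Redefine $\hp=\pi$ outside $\Omega_n$. Let $\G$ consist of $\pi$ and all values of $\hp$. Let $\G_0\subset\G$ be a $2n^{-2}$-net with $\log|\G_0|\lesssim n^{1-\epsilon}$. Functions in $\G$ take values in $[c,1-c]$. Their gradients are uniformly Lipschitz, so Taylor's formula along each axis gives
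\begin{equation}\label{eq:interp}
\sn{\nabla g-\nabla g'}\lesssim\sn{g-g'}^{1/2},\qquad g,g'\in\G.
\end{equation}
We may therefore assume $\rho_n\lesssim r_n^{1/2}$. Then $r_n\le n^{-1/4-\epsilon/2}$ and $\rho_n\lesssim n^{-1/6-\epsilon/3}$.

\paragraph{Regular units.}
Let $L\ge1$ be a Lipschitz constant of $\nabla\pi$. Call a dyadic subcube of $[0,1]^K$ of side $b$ \emph{steep} if $\|\nabla\pi\|\ge4KLb$ somewhere on it. On a steep cube, one partial derivative of $\pi$ has absolute value at least $3b$ throughout, and we call its direction the \emph{axis} of the cube. The maximal steep cubes are disjoint and cover $\{\nabla\pi\ne0\}$. On each of them $\|\nabla\pi\|\asymp b$, because either $b=1$ or the parent is not steep.

Let $b_i$ be the side of the maximal steep cube containing $X_i$. Call unit $i$ \emph{regular} if $b_i\ge\underline b=n^{-1/6-\epsilon/6}$, and \emph{flat} otherwise. Put $\Lambda=\sum_{i\text{ regular}}b_i^{-2}$. Assumption~\ref{a:x}(iii) gives
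\begin{equation}\label{eq:b}
\PP(i\text{ is flat})\lesssim n^{-1/2-\epsilon/2},\qquad \E b_i^{-2}\lesssim1,\qquad \E\Lambda^2\lesssim n^2+n\underline b^{-2}\lesssim n^2.
\end{equation}
Since $\rho_n=o(\underline b)$, every $g\in\G$ has absolute slope between $2b_i$ and $Cb_i$ along the axis of the cube of a regular unit $i$.

\paragraph{Levels.}
For $k\ge0$, the \emph{level $k$ cell} of unit $i$ consists of $D_i$ and the dyadic cube of side $2^{-k}$ containing $X_i$. Let $\C_k$ be generated by the level $k$ cells of all units, and let $\C_{-1}$ be trivial. Each cell has conditional probability at least $c$ given its parent. The \emph{level $k$ segment} of a regular unit specifies its level $k$ cell, its maximal steep cube, and all its coordinates except the one along the axis. We say that $g'\in\G$ is \emph{$z$-close to $g$ at level $k$} if
\[
\sn{g-g'}\le z2^{-k},\qquad\sn{\nabla g-\nabla g'}\le z.
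\]
Choose integers with $2^{-k_1}\asymp n^{-1+\gamma}$, $2^{-k_2}\asymp n^{-1-\gamma}$ and $2^{-k_3}\asymp n^{-10}$, and put $\C=\C_{k_1}$. Note that $\C$ determines which units are regular. Let $\tilde{\mathbf W}$ be a conditionally independent copy of $\mathbf W$ given $\C$, drawn independently of the outcomes given $\mathbf W$. Let $\tp$ be a point of $\G_0$ nearest to $\hp_{\tilde{\mathbf W}}$.

\paragraph{Local statistics.}
Put $\ell=\lceil(M+n\delta)\log^2n\rceil\la1$. Given $g\in\G$, delete the flat units and rank the others by their scores $g_i=g(X_i)$. A \emph{local statistic} is a sum $F(g)$ with one term for each regular unit. The term is $\la1$ in absolute value, and is a common function of the triples $(g_j,D_j,X_j)$ of that unit and of the units within $\ell$ ranks of it. Consider the forms
\begin{equation}\label{eq:forms}
g_i-g_j,\qquad g_i-g_j-\delta,\qquad 2g_i-g_j-g_l\qquad(i,j,l\text{ distinct and regular}).
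\end{equation}
We call $F$ \emph{smooth} if, as long as the signs of these forms in its arguments do not change, each term is Lipschitz with constant $C$ in the $X_j$ and with constant $Cn^{1/4}$ in the $g_j$, for the maximum norm.

Write $F_k(g)=\E[F(g)\mid\C_k]$. In such conditional expectations $g$ is held fixed, and a random function such as $\hp$ is substituted afterwards.

Let $\partial_iF$ be $F$ minus the statistic computed without unit $i$. It depends only on units within $2\ell$ ranks of $i$, so
\begin{equation}\label{eq:local}
|\partial_iF|\la1,\qquad\sum_{i\ne j}|\partial_j\partial_iF|\la1.
\end{equation}
Hence changing one $W_j$ changes the vector $(\partial_iF)_{i\in[n]}$ by $\la1$ in $\ell^1$-norm. The same holds for its conditional expectation given separate information on each unit. If changing one $W_j$ changes a statistic $H(g)$ by $\la1$, then McDiarmid's inequality and a union bound give
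\begin{equation}\label{eq:mcd}
\E\max_{g\in\G_0}|H(g)-\E H(g)|\la\sqrt{n(1+\log|\G_0|)}\lesssim n^{1-2\gamma}.
\end{equation}

\paragraph{Localised matching.}
For a regular unit $i$, let $\J^\ell(i)$ be the match set obtained by applying \eqref{eq:rule}, with score $g$, to the regular units within $\ell$ ranks of $i$. For a flat unit, let it be empty. Let $w_i^\ell\le2\ell$ be the resulting weights. Call a regular unit \emph{safe} if its matching radius in this construction is finite and contains fewer than $\ell$ of those neighbours, and \emph{unsafe} otherwise. The number of unsafe units is a smooth local statistic.

We use the bounded version of $m_d$ in Lemma~\ref{lem:dist}(iii), and let $\bar m_d(p)$ be its average over $[p-n^{-1/4},p+n^{-1/4}]$. Then $\bar m_d$ has Lipschitz constant $Cn^{1/4}$. Put $\omega_d(p)=1/q_d(p)-1$ and fix real numbers $c_0,c_1$. For regular units define
\[
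a_i(g)=c_{D_i}\big(w_i^\ell-\omega_{D_i}(g_i)\big),\qquad R_i(g)=\mu_{D_i}(X_i)-\bar m_{D_i}(g_i),
\]
and put $a_i=R_i=0$ for flat units. Writing out the weights as sums over match sets shows that
\[
T(g)=\sum_{i\in[n]}a_i(g)R_i(g)
\]
is a smooth local statistic. Finally, put $u(W)=0$ in case (C), and $u(W)=(\omega+\omega^2/2)/M$ with $\omega=\omega_D(\pi(X))$ in case (N). In both cases,
\begin{equation}\label{eq:U}
U_d=\E\big[\ind{D=d}\,u(W)\,(Y-m_d(\pi(X)))^2\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Localisation.} By Lemmas~\ref{lem:dec}(i) and~\ref{lem:mom}(i), the expected number of unsafe units under $\hp$ is $\la n\beta_n$. A safe unit has $\J(i)=\J^\ell(i)$ unless a flat unit lies within its radius. Each flat unit lies within the radius of $O(\ell)$ safe units. By \eqref{eq:b},
\begin{equation}\label{eq:changed}
\E\,\#\{i:\ i\text{ is flat, or unsafe, or has }\J(i)\ne\J^\ell(i)\}\la n^{1/2-\epsilon/2}.
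\end{equation}
As $\E[|Y_j|\mid\mathbf W]$ is bounded, replacing $w_i$ by $w_i^\ell$ changes $\hat\theta_d$ by $o_P(n^{-1/2})$. Each gap between consecutive scores is crossed by the localised matches of at most $2\ell$ units. Therefore
\[
\sum_i\ind{D_i=d}(1+w_i^\ell)\,\bar m_d(\hp(X_i))=\sum_i\bar m_d(\hp(X_i))+O(\ell n^{1/4})+o_P(\sqrt n).
\]
Put $e_i=Y_i-\mu_{D_i}(X_i)$ and $H_d(x,p)=(\mu_d(x)-\bar m_d(p))/q_d(p)$. For a regular unit in group $d$, write $Y_i=\bar m_d(\hp(X_i))+R_i+e_i$ and $1+w_i^\ell=1/\hp_d(X_i)+w_i^\ell-\omega_d(\hp(X_i))$. This gives
\begin{multline}\label{eq:decomp}
\sum_dc_d\hat\theta_d=\sum_dc_d\,\Pn\Big[\mu_d+\frac{\ind{D=d}\,e}{\hp_d}+(\ind{D=d}-\hp_d)H_d(X,\hp(X))\Big]\\
+\frac1n\Big(T(\hp)+\sum_ia_i(\hp)e_i\Big)+o_P(n^{-1/2}).
\end{multline}

\emph{The first line of \eqref{eq:decomp}.} In the term with $e$ we may replace $\hp_d$ by $\pi_d$, because the error has conditional mean zero and variance $O(r_n^2/n)$ given $\mathbf W$.

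Next we replace $H_d(X,\hp(X))$ by $A_d(X)$. Let $b^*(x)=n^{-1/4}+\osc_{2n^{-1/4}}(x)$, in the notation of Lemma~\ref{lem:dist}(iii). This function is bounded and $\E b^*(X)\lesssim n^{-1/4}$. On $|p-\pi(x)|\le r_n$, the function $p\mapsto H_d(x,p)-A_d(x)$ is bounded by $Cb^*(x)$ and has Lipschitz constant $Cn^{1/4}b^*(x)$. Its product with $\pi_d-\hp_d$ thus has empirical mean $O_P(r_nn^{-1/4})=o_P(n^{-1/2})$. To its product with $\ind{D=d}-\pi_d$ we apply Lemma~\ref{lem:ant} given all covariates, with $\Delta_i=C\beta_nn^{1/4}b^*(X_i)$. The sum over $i$ has second moment $\lesssim n^{3/4}+n^2\beta_n^2=o(n)$. We conclude that
\[
\sum_dc_d\,\Xi_{nd}=\frac{T(\hp)}{\sqrt n}+\frac1{\sqrt n}\sum_ia_i(\hp)e_i+o_P(1).
\]

\emph{The term $T(\hp)$.} By Lemmas~\ref{lem:dec}(ii) and~\ref{lem:mom}(iii) and (v), $T(\hp)=T(\tp)-T_{k_1}(\tp)+o_P(\sqrt n)$. By Lemmas~\ref{lem:clt} and~\ref{lem:mom}(iv), the law of $(T(\tp)-T_{k_1}(\tp))/\sqrt n$ given $\C$ converges weakly in probability to the centred normal law with variance
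\begin{equation}\label{eq:UT}
\E\big[c_D^2\,u(W)\,(\mu_D(X)-m_D(\pi(X)))^2\big].
\end{equation}

\emph{Averages of the weights.} For bounded measurable $h$, we have in probability
\begin{equation}\label{eq:lln}
\frac1n\sum_ia_i(\hp)h(W_i)\to0,\quad \frac1n\sum_ia_i(\hp)^2h(W_i)\to\E[c_D^2u(W)h(W)],\quad \frac1n\sum_ia_i(\hp)^4=O_P(1).
\end{equation}
With $\tp$ in place of $\hp$, this follows from \eqref{eq:mcd} and Lemma~\ref{lem:mom}(ii). By Lemma~\ref{lem:tie}(i) and (ii), the expected number of units whose weights $w_i^\ell$ differ under $\hp$ and $\tp$ is $\la n^{1-\gamma}$. Since $|a_i|\la1$, \eqref{eq:lln} follows.

\emph{Joint convergence.} By approximation in $L^2$ we may take $\varphi$ bounded. Let $\bar\varphi=\E[\varphi\mid W]$. Given $\mathbf W$, the pair $(\Gn(\varphi-\bar\varphi),n^{-1/2}\sum_ia_i(\hp)e_i)$ is a sum of independent centred vectors, whose fourth moments sum to $o(1)$. By \eqref{eq:lln}, its covariance matrix tends to $\operatorname{diag}(\Var(\varphi-\bar\varphi),\E[c_D^2u(W)e^2])$. So it is conditionally asymptotically normal with this covariance.

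By martingale convergence, $\Gn\bar\varphi-\E[\Gn\bar\varphi\mid\C]\to0$ in $L^2$. Conditioning the joint characteristic function first on $\mathbf W$ and then on $\C$ shows that the two components of the pair, $T(\hp)/\sqrt n$ and $\Gn\bar\varphi$ are asymptotically independent and normal. By \eqref{eq:U}, the sum of \eqref{eq:UT} and $\E[c_D^2u(W)e^2]$ is $c_0^2U_0+c_1^2U_1$. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Put $N=J^K$ and $\eta_n=(N/n)^{1/2}\log n+J^{-s}$. In both cases $s>1+K/2\ge2$. The conditions on $\alpha$ give, for some $\epsilon>0$,
\begin{equation}\label{eq:rates}
J\eta_n^2+NJ/n=o(n^{-1/2-\epsilon}),\qquad J^2\eta_n+\sqrt N\eta_n\to0.
\end{equation}
Parts (i) and (ii) of Assumption~\ref{a:fit} therefore follow from two bounds on $\Omega_n$. First, the derivatives of $\hp-\pi$ of order $j\le2$ are $O(J^j\eta_n)$. Second, the stability inequalities hold with $CNJ/n$ in place of $\beta_n$.

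\emph{Spline logit: Assumption~\ref{a:fit}.} Let $B$ be the vector of tensor product B-splines, whose length is of order $N$. We use the following standard facts (Schumaker, 2007, Chapters 4, 6 and 12). The entries of $B$ are nonnegative, sum to one, have supports of diameter $O(1/J)$ with bounded overlap, and have derivatives of order $j\le2$ of size $O(J^j)$. The eigenvalues of $N\int BB^\top$ lie in $[c,C]$. A function in $C^r$, $0<r\le s$, has a spline approximation with error $O(J^{j-r})$ in its derivatives of order $j<r$. Let $B^\top\vartheta^*$ approximate the logit of $\pi$ in this way, and put $\pi^*=\expit(B^\top\vartheta^*)$.

Let $Z(\vartheta)=N\Pn[B(D-\expit(B^\top\vartheta))]$. Let $\Omega_n$ be the event that $N\Pn BB^\top$ has eigenvalues in $[c,C]$ and $\sn{Z(\vartheta^*)}\le C\eta_n$. Its complement is negligible by Bernstein's inequality applied to each entry, since each row of the matrix has $O(1)$ nonzero entries. We have
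\[
Z(\vartheta)-Z(\vartheta')=-H(\vartheta,\vartheta')(\vartheta-\vartheta'),
\]
where $H$ is $N$ times a weighted empirical Gram matrix. The weights lie in $[c,1/4]$ when $\vartheta,\vartheta'$ are within distance one of $\vartheta^*$ in maximum norm.

Any such $H$ has an inverse with bounded absolute row sums (compare Demko, Moss and Smith, 1984). Indeed, $(I-H/C)^j$ has operator norm at most $(1-c)^j$ and $O((1+j)^K)$ nonzero entries in each row, and we can sum the Neumann series.

Thus $\vartheta\mapsto\vartheta^*+H(\vartheta,\vartheta^*)^{-1}Z(\vartheta^*)$ maps the unit ball around $\vartheta^*$ continuously into the ball of radius $C\eta_n$. By Brouwer's theorem it has a fixed point $\hat\vartheta$. This solves $Z(\hat\vartheta)=0$ and is the unique maximiser of the strictly concave likelihood. Hence $\sn{\hat\vartheta-\vartheta^*}\lesssim\eta_n$, which gives the first bound.

Replacing $v_i$ by $v_i'$ changes $Z$, at any point of that ball, by $\lesssim(N/n)\min(1,J\|v_i-v_i'\|)$ in maximum norm. By the bound on $H^{-1}$, the same holds for $\hat\vartheta$. This gives the second bound. Covering the ball of coefficients gives entropy $O(N\log n)$, and hence part (iii).

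\emph{Spline logit: the expansions.} Uniformly on the cube,
\begin{equation}\label{eq:lin}
\hp-\pi=(\pi^*-\pi)+\pi(1-\pi)B^\top(\hat\vartheta-\vartheta^*)+O(\eta_n^2).
\end{equation}
Since $\|B\|\le1$ and $\|\hat\vartheta-\vartheta^*\|\lesssim\sqrt N\eta_n\to0$, every uniformly bounded deterministic sequence of functions $h$ satisfies
\begin{equation}\label{eq:equi}
(\Pn-P)[h(\hp-\pi)]=o_P(n^{-1/2}).
\end{equation}
The function $A_d$ has a spline approximation with $L^1$-error $O(J^{-t})$. For $t>1$ this is the fact quoted above. For $t=1$, take as the coefficient of each B-spline a value of $A_d$ on its support, and use Lemma~\ref{lem:dist}(iii).

Let $A_d^J$ be the projection of $A_d$ on the splines in $L^2(\pi(1-\pi)\,dP)$. The bound on the inverse Gram matrix also holds in the population, and shows that this projection is bounded in $L^\infty$ and in $L^1$. So $h=A_d-A_d^J$ is bounded and has $L^1$-norm $O(J^{-t})$. By the likelihood equations,
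\[
\Pn[A_d(D-\hp)]=\Pn[h(D-\pi)]-(\Pn-P)[h(\hp-\pi)]-P[h(\hp-\pi)].
\]
The first term is centred with variance $o(1/n)$, and the second is covered by \eqref{eq:equi}. By \eqref{eq:lin} and orthogonality, the third is $O(J^{-s-t}+\eta_n^2)=o(n^{-1/2})$. This proves the first expansion. The second follows from \eqref{eq:equi} with $h=A_d$.

\emph{Local polynomial.} Let $\mathcal K$ be the kernel, $\Phi$ the vector of monomials with first entry one, and $\mathbf e$ the first unit vector. Then
\[
\hp(x)=\mathbf e^\top\hat H(x)^{-1}N\Pn[(\mathcal K\Phi)(J(X-x))D],\qquad \hat H(x)=N\Pn[(\mathcal K\Phi\Phi^\top)(J(X-x))].
\]
The eigenvalues of $\E\hat H(x)$ lie in $[c,C]$ on the whole cube. Let $\Omega_n$ be the event that, for all $x$, the kernel window contains $O(n/N)$ units, $\|\hat H(x)-\E\hat H(x)\|\le\eta_n$, and $N\Pn[(\mathcal K\Phi)(J(X-x))(D-\pi(X))]$ has derivatives of order $j\le2$ bounded by $J^j\eta_n$. Its complement is negligible by Bernstein's inequality on a grid of polynomial size.

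Each differentiation of the weights in $x$ costs a factor $J$. The fit reproduces the Taylor polynomial of $\pi$ at any point, and the remainder is $O(J^{-s})$ on the window around that point. This gives the first bound. Replacing $v_i$ by $v_i'$ changes the two empirical averages in the display by $\lesssim(NJ/n)\|v_i-v_i'\|$ and by $\lesssim N/n$, and changes their gradients by $\lesssim NJ/n$. This gives the second. For every fixed $j$, the derivatives of $\hp$ up to order $j$ are $O(J^j)$. The entropy bound for H\"older balls (van der Vaart and Wellner, 1996, Theorem 2.7.1) is then $O((J^jn^2)^{K/j})=O(Nn^{2K/j})$, and a large $j$ gives part (iii).

Put $L_n(x,y)=N\mathbf e^\top(\E\hat H(x))^{-1}(\mathcal K\Phi)(J(y-x))$. Then
\[
\hp(x)-\pi(x)=\Pn[L_n(x,X)(D-\pi(X))]+O(\eta_n^2+J^{-s}),
\]
with remainder $o(n^{-1/2})$. The functions $y\mapsto\int A_d(x)L_n(x,y)\,dP(x)$ are uniformly bounded. They converge to $A_d(y)$ at interior Lebesgue points, because $\mathbf e^\top(\int\mathcal K\Phi\Phi^\top)^{-1}\int\mathcal K\Phi=1$. Replacing $P$ by $\Pn$ changes their values at $y=X_j$ by $O(N/n)$ in mean square. Both expansions follow by computing variances given the covariates.
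\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ate} and~\ref{thm:att}]
Since $\ind{D=d}-\hp_d=(2d-1)(D-\hp)$, Proposition~\ref{prop:ex} shows that the second term of \eqref{eq:main} is $o_P(1)$. Therefore
\begin{align*}
\sqrt n(\hat\tau-\tau)&=\Gn(\chi_1-\chi_0)+\Xi_{n1}-\Xi_{n0}+o_P(1),\\
(\Pn D)\sqrt n(\hat\tau_\rt-\tau_\rt)&=\Gn(Y-\theta_0-\chi_0-\tau_\rt D)-\Xi_{n0}+o_P(1),
\end{align*}
where we used $p_1\tau_\rt=\E Y-\theta_0$. The limits follow from Theorem~\ref{thm:main}. In case (C), $\Xi_{nd}=o_P(1)$, so both estimators are asymptotically linear in their efficient influence functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $A=A_0+A_1$. The variable $A(X)(D-\pi(X))$ has variance $V_A$ and is uncorrelated with $\chi_1-\chi_0$. Any deterministic sequence $g_n\in\G$ satisfies Assumption~\ref{a:fit}, and $\Gn[A(g_n-\pi)]=o_P(1)$. For matching on $g_n$, Theorem~\ref{thm:main} thus gives
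\[
\sqrt n(\hat\tau-\tau)+\sqrt n\int A(g_n-\pi)\,dP\rightsquigarrow\N(0,V+V_A).
\]
The choice $g_n=\pi$ proves the first claim. As the sequence is arbitrary, the convergence also holds conditionally on an independent sample from which $g_n$ is fitted. The second term is a function of that sample, and converges to $\N(0,V_A)$ by Proposition~\ref{prop:ex}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var} and Corollary~\ref{cor}]
We first check \eqref{eq:nuis}. The score $\pi(X)$ has a bounded density by Lemma~\ref{lem:dist}. So only a fraction $O_P(r_n\log n)$ of the units has $\hp(X_i)$ and $\pi(X_i)$ in different intervals. By this and Chebyshev's inequality, all cell counts and outcome sums, divided by $n$, are uniformly within $O_P(n^{-1/5})$ of their population values. The retained cell means are thus within $O_P(n^{-1/10})$ of the bounded population means. By overlap, the other cells contain a fraction $o_P(1)$ of the units. The population means converge in $L^2$ as the cells shrink, which proves \eqref{eq:nuis}. Hence $\Pn(\hat\chi_d-\chi_d)^2=o_P(1)$.

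For $\hat U_d$, take $c_d=1$ and $c_{1-d}=0$. By \eqref{eq:changed}, the vector with entries $\ind{D_i=d}(1+w_i-1/\hp_d(X_i))-a_i(\hp)$ has $\ell^1$-norm, and hence $\ell^2$-norm, $o_P(\sqrt n)$. It is a function of $\mathbf W$, and $\E[Y_i^2\mid\mathbf W]$ is bounded, so we may use $a_i(\hp)$ in $\hat U_d$. By the Cauchy--Schwarz inequality, \eqref{eq:nuis} and the last part of \eqref{eq:lln}, we may then replace $\hat m_d\circ\hp$ by $m_d\circ\pi$. The resulting average has conditional variance $O_P(1/n)$ given $\mathbf W$, and its conditional mean tends to $U_d$ by \eqref{eq:lln} and \eqref{eq:U}. The corollary follows from Slutsky's lemma.
\end{proof}

\begin{lemma}[Distribution of the Scores]\label{lem:dist}
For $g\in\G$, let $f_d$ and $\psi_d$ be the densities of the measures
\[
\E[\ind{1\text{ regular},\,D_1=d,\,g_1\in\,\cdot\,}]\qquad\text{and}\qquad\E[\mu_d(X_1)\ind{1\text{ regular},\,D_1=d,\,g_1\in\,\cdot\,}],
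\]
and let $f=f_0+f_1$.

(i) Let $\phi_g$ be the density of $g(X_i)$ given the level $k$ segment of a regular unit $i$. There is a function $\bar\phi$, depending only on the segment, $g$ and $z$, such that $\int\bar\phi\lesssim z/b_i^2$ and $|\phi_{g'}-\phi_g|\le\bar\phi$ for all $g'$ that are $z$-close to $g$ at level $k$.

(ii) The suprema and total variations of $f_d$ and $\psi_d$ are bounded. These functions are within $C\rho_n$ in $L^1$ of those for $g=\pi$. Also $|f_d-q_df|\le r_nf$ almost everywhere.

(iii) The score $\pi(X)$ has a bounded density. There are bounded versions of the $m_d$ on $\mathbb R$ for which $\osc_y(x)=\max_d\sup_{|p-\pi(x)|\le y}|m_d(p)-m_d(\pi(x))|$ satisfies $\E\osc_y(X)\lesssim y$ for all $y>0$.

(iv) $\int_{\{f\le y\}}f\lesssim y^{K/(K-1)}+n^{-1/2-\epsilon/2}$ for all $y>0$.
\end{lemma}

\begin{proof}
(i) Write $b=b_i$. The free coordinate ranges over an interval of length $l=\min(b,2^{-k})$, and has a density of order $1/l$ with Lipschitz logarithm. So $\phi_g$ is of order $1/(bl)$ on an interval $I$ of length of order $bl$, and $\log\phi_g$ is $C/b$-Lipschitz as a function of the free coordinate.

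If $p\in I$ is farther than $z2^{-k}$ from the ends of $I$, it has preimages under $g$ and $g'$, and they differ by at most $z/b$. The slopes of $g$ and $g'$ at a common point differ by at most $z$. Hence $|\log\phi_{g'}(p)-\log\phi_g(p)|\lesssim z/b^2$, and we take $\bar\phi(p)=Cz/(b^3l)$. Within $z2^{-k}$ of the ends we take $\bar\phi=C/(bl)$, which contributes $\lesssim z2^{-k}/(bl)\le z/b^2$ to the integral. Elsewhere both densities vanish.

(ii) On a level zero segment, $\phi_g$ has supremum and variation $O(b^{-2})$. So has its product with $\mu_d$ at the preimage. Average over segments and use \eqref{eq:b}. The $L^1$ bounds follow in the same way from (i) with $k=0$ and $z=\rho_n$, since $\mu_d$ differs by $O(z/b)$ at the two preimages. The last claim holds because $\PP(D=d\mid X)$ is within $r_n$ of $q_d(g(X))$.

(iii) This part uses only Assumptions~\ref{a:ucf}--\ref{a:y}. For $g=\pi$, the argument in (ii) applies to all maximal steep cubes, without deleting flat units. It gives right-continuous densities $f_d^*,\psi_d^*$ of bounded variation with $|\psi_d^*|\le Cf_d^*$. Set $m_d=\psi_d^*/f_d^*$, with $0/0=0$. Then
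\[
f_d^*(p)|m_d(p')-m_d(p)|\le|\psi_d^*(p')-\psi_d^*(p)|+C|f_d^*(p')-f_d^*(p)|.
\]
For $|p'-p|\le y$, the right side is bounded by a constant times the variations over $[p-y,p+y]$, whose integral in $p$ is $O(y)$. By overlap, the density of $\pi(X)$ is at most $Cf_d^*$.

(iv) Let $\Psi$ be the distribution function of $g(X)$. Apply the Sobolev--Poincar\'e inequality on the cube, $\inf_a\|h-a\|_{L^{K/(K-1)}}\lesssim\|\nabla h\|_{L^1}$, to $h=\min((g-p)_+,x)$, and let $x\downarrow0$. This gives
\[
\Psi'(p)\gtrsim\min(\Psi(p),1-\Psi(p))^{1-1/K}\quad\text{for almost every }p.
\]
So $\{\Psi'\le2y\}$ has $f$-mass $\lesssim y^{K/(K-1)}$. On the rest of $\{f\le y\}$ we have $f\le\Psi'-f$, and $\int(\Psi'-f)\le\PP(1\text{ is flat})$.
\end{proof}

\begin{lemma}[Anticipating Sums]\label{lem:ant}
Let $\mathcal H$ be a $\sigma$-field given which the $W_i$, $i\in I$, are independent and the other $W_i$ are known. Let $\hp^i$ and $\hp^{ij}$ be the fits after replacing $W_i$, or both $W_i$ and $W_j$, by conditionally independent copies. For $i\in I$, let $\zeta_i(g)$ be a function of $g$, $W_i$ and $\mathcal H$-measurable variables, with $|\zeta_i(g)|\le n$ and $\E[\zeta_i(g)\mid\mathcal H]=0$ for each $g\in\G$. Suppose that, outside a negligible event, all $\zeta_i(\hp^i)$ and $\zeta_i(\hp^{ij})$ are within $\Delta_i$ of $\zeta_i(\hp)$. Then, with $\Delta=\sum_{i\in I}\Delta_i$,
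\[
\Big|\E\sum_{i\in I}\zeta_i(\hp)\Big|\le\E\Delta+o(1),\qquad
\E\Big(\sum_{i\in I}\zeta_i(\hp)\Big)^2\lesssim\E\sum_{i\in I}\zeta_i(\hp)^2+\E\Delta^2+o(1).
\]
\end{lemma}

\begin{proof}
Put $x_i=\zeta_i(\hp^i)$ and $x_{ij}=\zeta_i(\hp^{ij})$. Both have mean zero when $W_i$ is integrated out with everything else fixed. Since $\sum_ix_i$ is within $\Delta$ of $\sum_i\zeta_i(\hp)$, the first claim follows. For $i\ne j$, the variable $x_{ij}$ does not depend on $W_j$. Hence $\E x_{ij}x_j=\E x_ix_{ji}=\E x_{ij}x_{ji}=0$, and
\[
\E x_ix_j=\E(x_i-x_{ij})(x_j-x_{ji}).
\]
The last product is at most $4\Delta_i\Delta_j$, and $x_i^2\le2\zeta_i(\hp)^2+2\Delta_i^2$. Sum over $i$ and $j$.
\end{proof}

\begin{lemma}[Continuity in the Score]\label{lem:cont}
For a smooth local statistic $F$, all $g\in\G$, $k\ge0$ and $z>0$,
\[
\sum_{i\in[n]}\sup_{g'}\big|\E[\partial_iF(g')-\partial_iF(g)\mid\C_k]\big|\la z\,\E[\Lambda\mid\C_k],
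\]
where each supremum is over the $g'\in\G$ that are $z$-close to $g$ at level $k$.
\end{lemma}

\begin{proof}
Condition further on which units are regular and on their level $k$ segments. It suffices to prove the bound $z\Lambda$ under this conditioning. Use Lemma~\ref{lem:dist}(i) for each regular unit $j$, and put $\underline\phi_j=(\phi_{j,g}-\bar\phi_j)_+$. Every admissible $g'$, including $g$, satisfies $0\le\phi_{j,g'}-\underline\phi_j\le2\bar\phi_j$.

Independently across units, declare $j$ \emph{good} with probability $\int\underline\phi_j$. A good unit receives a score with density proportional to $\underline\phi_j$, the same for all $g'$. A \emph{bad} unit receives under $g'$ a score with density proportional to $\phi_{j,g'}-\underline\phi_j$. In either case, its covariate is the point of the segment with that score under $g'$. For each $g'$ this yields the correct joint law. The covariates of a good unit under $g$ and $g'$ differ by at most $z/b_j$.

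Say that a point $p$ is \emph{near} a good unit $i$ if fewer than $2\ell$ good scores lie strictly between $p$ and the score of $i$. Suppose that $i$ is good and that no bad unit is near it under $g$ or $g'$. Then $\partial_iF(g)$ and $\partial_iF(g')$ involve the same units with the same scores, and only the covariates differ. In all other cases we use \eqref{eq:local}. Thus
\begin{multline*}
\E|\partial_iF(g')-\partial_iF(g)|\la\PP(i\text{ bad})+\sum_j\frac z{b_j}\PP(i,j\text{ good},\ j\text{ near }i)\\
+\sum_{j\ne i}\int\PP_{-j}(i\text{ good},\ p\text{ near }i)\,\bar\phi_j(p)\,dp,
\end{multline*}
where $\PP_{-j}$ refers to the configuration without $j$. The right side does not depend on $g'$. Any point is near $O(\ell)$ good units, so its sum over $i$ is $\la\sum_j(z/b_j+\int\bar\phi_j)\lesssim z\Lambda$.
\end{proof}

Call it a \emph{$\kappa$-tie} if a form in \eqref{eq:forms} has absolute value at most $4\kappa$. Call a regular unit \emph{$\kappa$-fragile} if a $\kappa$-tie occurs among the units within $2\ell+1$ ranks of it, itself included. If $i$ is not $\kappa$-fragile, then moving every score by at most $\kappa$ changes neither the units within $2\ell$ ranks of $i$ nor the signs of the forms among them.

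\begin{lemma}[Near Ties]\label{lem:tie}
Let $C$ be any fixed constant.

(i) Outside a negligible event, $\sn{\hp-\tp}\le n^{-1-2\gamma}$.

(ii) For $\kappa=Cn^{-1-\gamma}$, the expected number of $\kappa$-fragile units of $\mathbf W$ under $\tp$ is $\la n^{1-\gamma}$.

(iii) For $\kappa=Cn^{-10}$, the probability of a $\kappa$-tie in $\mathbf W$ under $\hp$ or $\tp$ is $O(n^{-5})$.
\end{lemma}

\begin{proof}
(i) Fix $x$ and $r\ge2$. Reveal the units one at a time given $\C$. By stability, the martingale increments of $\hp(x)$ have $L^r$-norm $\lesssim\beta_n2^{-k_1}$. Burkholder's inequality gives
\[
\big\|\hp(x)-\E[\hp(x)\mid\C]\big\|_{L^r}\lesssim\sqrt n\,\beta_n2^{-k_1}\lesssim n^{-1-3\gamma}.
\]
The same holds for $\hp_{\tilde{\mathbf W}}(x)$, with the same conditional mean. Apply Markov's inequality with large $r$ on a grid of mesh $n^{-2}$, and use that the functions are uniformly Lipschitz.

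(ii) Fix $g$ and all units except $i$. Consider the forms \eqref{eq:forms} with first index $i$ whose units lie within $4\ell+2$ ranks of each other. One of them can be a $\kappa$-tie only if $g_i$ is within $4\kappa$ of one of $O(n\ell)$ numbers determined by the other units. Since $f$ is bounded, this has probability $\lesssim n\ell\kappa$. The ties with a given first index make $O(\ell)$ units fragile. So the expected number of fragile units is $\la n^2\kappa$. This number changes by $O(\ell)$ when one unit changes, and \eqref{eq:mcd} applies.

(iii) Fix a form, all units except $i$, and the level $k_1$ segment of $i$. Take two values $x,x'$ of the free coordinate for which the sample lies in $\Omega_n$. By stability, the values of the form under the two fits differ by at least
\[
(2b_i-4\beta_n)|x-x'|\ge|x-x'|/n.
\]
So the values that give a sample in $\Omega_n$ and a $\kappa$-tie form a set of diameter at most $8n\kappa$. The free coordinate has density $O(n)$, so this set has probability $O(n^{-8})$. There are $O(n^3)$ forms. For $\tp$, condition also on $\tilde{\mathbf W}$, which fixes the function, and argue in the same way.
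\end{proof}

\begin{lemma}[Decoupling]\label{lem:dec}
Let $F$ be a smooth local statistic.

(i) $|\E F(\hp)-\E F_{-1}(\hp)|\la n\beta_n$.

(ii) Suppose that, for some $c>0$,
\begin{equation}\label{eq:sens}
\sup_{g\in\G}\E\big(\E[\partial_1F(g)\mid\C]\big)^2\lesssim n^{-c}.
\end{equation}
Then $F(\hp)=F_{-1}(\hp)+F(\tp)-F_{k_1}(\tp)+o_P(\sqrt n)$.
\end{lemma}

\begin{proof}
\emph{The finest level.} Let $g$ be $\hp$ or $\tp$. If there is no $Cn^{-10}$-tie, all samples with the same level $k_3$ cells give the same signs in \eqref{eq:forms}. Then $|F(g)-F_{k_3}(g)|\la n^{5/4-10}$. By Lemma~\ref{lem:tie}(iii), $\E|F(g)-F_{k_3}(g)|\to0$. It remains to treat the $O(\log n)$ differences $F_k-F_{k-1}$ for $0\le k\le k_3$.

\emph{One level.} For $S\subset[n]$, let $\C_{k,S}$ be generated by $\C_{k-1}$ and the level $k$ cells of the units in $S$. For $i\notin S$, put
\[
\zeta_{kSi}(g)=\E[F(g)\mid\C_{k,S\cup\{i\}}]-\E[F(g)\mid\C_{k,S}].
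\]
Telescoping along an ordering of the units, and averaging over all orderings, gives
\begin{equation}\label{eq:shap}
F_k-F_{k-1}=\sum_{S\subsetneq[n]}\nu_S\sum_{i\notin S}\zeta_{kSi},\qquad \nu_S=\frac{|S|!\,(n-|S|-1)!}{n!},\qquad\sum_{S\subsetneq[n]}\nu_S\le1+\log n.
\end{equation}
Fix $k$ and $S$, write $\zeta_i=\zeta_{kSi}$, and let sums run over $i\notin S$. In the definition of $\zeta_i$ we may replace $F$ by $\partial_iF$, so $|\zeta_i|\la1$. Every cell has probability at least $c$ given its parent, so
\begin{equation}\label{eq:dom}
\E[Z\mid\C_{k,S\cup\{i\}}]\lesssim\E[Z\mid\C_{k,S}]\qquad\text{for }Z\ge0.
\end{equation}
Let $\Delta_i(g,z)$ be the supremum of $|\zeta_i(g')-\zeta_i(g)|$ over the $g'$ that are $z$-close to $g$ at level $k$. Lemma~\ref{lem:cont} and \eqref{eq:dom} give, simultaneously for all $g$,
\begin{equation}\label{eq:mod}
\sum_i\Delta_i(g,z)\la z\,\E[\Lambda\mid\C_{k,S}].
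\end{equation}
By \eqref{eq:b}, the right side has $L^2$-norm $O(nz)$.

Let $\mathcal H$ be generated by $\C_{k-1}$ and $(W_j)_{j\in S}$. Given $\mathcal H$, $\zeta_i(g)$ is a centred function of $W_i$ alone. Resampling a unit given $\mathcal H$ moves it by $O(2^{-k})$ and preserves the law of the sample. By stability, $\hp^i$ and $\hp^{ij}$ are therefore $C\beta_n$-close to $\hp$ at level $k$, outside a negligible event. Lemma~\ref{lem:ant} with $\Delta_i=\Delta_i(\hp,C\beta_n)$ yields
\begin{equation}\label{eq:level}
\Big|\E\sum_i\zeta_i(\hp)\Big|\la n\beta_n,\qquad \E\Big(\sum_i\zeta_i(\hp)\Big)^2\la\E\sum_i|\zeta_i(\hp)|+n^{1-2\epsilon}.
\end{equation}
The first bound and \eqref{eq:shap} prove (i). For $k>k_1$ we can add $\tilde{\mathbf W}$ to $\mathcal H$ without changing the conditional law of $\mathbf W$. The second bound then also holds with $\zeta_i(\hp)-\zeta_i(\tp)$ in place of $\zeta_i(\hp)$ on both sides.

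\emph{Levels $k\le k_2$.} By Lemma~\ref{lem:tie}(i) and \eqref{eq:interp}, $\hp$ is $Cn^{-\gamma}$-close to $\tp$ at level $k$. So \eqref{eq:mod} gives
\begin{equation}\label{eq:mid}
\E\sum_i|\zeta_i(\hp)-\zeta_i(\tp)|\la n^{1-\gamma}.
\end{equation}

\emph{Levels $k>k_2$.} Take any sample with the same level $k-1$ cells as $\mathbf W$. Under either of the functions $\hp$ and $\tp$, held fixed, its scores are within $\kappa=Cn^{-1-\gamma}$ of the $\tp(X_j)$. If $i$ is not $\kappa$-fragile under $\tp$, then $\partial_iF$ varies by $\la n^{1/4}\kappa$ over these samples, and hence $|\zeta_i(\hp)|+|\zeta_i(\tp)|\la n^{1/4}\kappa$. By Lemma~\ref{lem:tie}(ii), \eqref{eq:mid} holds for these levels too.

\emph{Levels $k\le k_1$.} By \eqref{eq:dom},
\[
\sum_i|\zeta_i(g)|\lesssim H(g)=\E\Big[\sum_{i\in[n]}\big|\E[\partial_iF(g)\mid\C_k]\big|\ \Big|\ \C_{k,S}\Big].
\]
Jensen's inequality and \eqref{eq:sens} give $\E H(g)\lesssim n^{1-c}$. Changing one unit changes $H(g)$ by $\la1$. By \eqref{eq:mcd} and \eqref{eq:mid}, $\E\sum_i|\zeta_i(\hp)|\lesssim n^{1-c}$.

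Insert these bounds in \eqref{eq:level}, and sum over $S$ and $k$ by Minkowski's inequality. Both $F_{k_1}(\hp)-F_{-1}(\hp)$ and $(F_{k_3}-F_{k_1})(\hp)-(F_{k_3}-F_{k_1})(\tp)$ have $L^2$-norm $O(n^{1/2-c})$. This proves (ii).
\end{proof}

\begin{lemma}[Conditional Central Limit Theorem]\label{lem:clt}
Let $F$ be a local statistic that satisfies \eqref{eq:sens}, and suppose that $\Var F(g)/n\to U$ uniformly in $g\in\G$, for a finite $U$. Put $G(g)=F(g)-F_{k_1}(g)$. The law of $G(\tp)/\sqrt n$ given $\C$ and $\tilde{\mathbf W}$ converges weakly in probability to $\N(0,U)$.
\end{lemma}

\begin{proof}
As in \eqref{eq:shap}, $G=\sum_j\xi_j$, where
\[
\xi_j=\sum_{S\not\ni j}\nu_S\big(\E[\partial_jF\mid\C,(W_l)_{l\in S\cup\{j\}}]-\E[\partial_jF\mid\C,(W_l)_{l\in S}]\big).
\]
The weights in this sum add up to one, so $|\xi_j|\la1$. Given $\C$ and the units other than $j$, the variable $\xi_j$ is centred and $G-\partial_jF$ is constant. Put $\Gamma=\sum_j\xi_j\partial_jF$. For fixed $g$ it follows that
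\[
\E\Gamma(g)=\E G(g)^2=\Var F(g)-\Var F_{k_1}(g)=nU+o(n),
\]
because $\Var F_{k_1}\le\sum_j\E(\E[\partial_jF\mid\C])^2=o(n)$ by the Efron--Stein inequality.

Group the terms of the vector $(\xi_j)_{j\in[n]}$ by their conditioning set, which is $S$ or $S\cup\{j\}$. In either grouping the weights of the sets total at most $1+\log n$. By the remark after \eqref{eq:local}, changing one unit changes this vector by $\la1$ in $\ell^1$-norm, and so changes $\Gamma$ by $\la1$. By \eqref{eq:mcd}, $\Gamma(\tp)/n\to U$ in $L^1$.

Let $\tilde\E$ denote expectation given $\C$ and $\tilde{\mathbf W}$. Under it, $\tp$ is fixed and $\mathbf W$ has its law given $\C$. Evaluate all statistics at $\tp$ and put $h(y)=\tilde\E e^{\mathrm iyG/\sqrt n}$. Then
\begin{align*}
h'(y)&=\frac{\mathrm i}{\sqrt n}\sum_j\tilde\E\Big[\xi_je^{\mathrm iyG/\sqrt n}\big(1-e^{-\mathrm iy\partial_jF/\sqrt n}\big)\Big]\\
&=-y\,\tilde\E\Big[\frac\Gamma n\,e^{\mathrm iyG/\sqrt n}\Big]+o(1)=-yUh(y)+o_P(1),
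\end{align*}
uniformly for bounded $y$. Integrating gives $h(y)\to e^{-Uy^2/2}$ in probability.
\end{proof}

\begin{lemma}[Moments for a Fixed Score]\label{lem:mom}
The following hold uniformly in deterministic $g\in\G$.

(i) The event that some unit is unsafe is negligible.

(ii) $\E a_1^4\lesssim1$, $\ \E|\E[a_1\mid W_1]|\lesssim n^{-c}$ and $\E|\E[a_1^2\mid W_1]-c_{D_1}^2u(W_1)|\to0$.

(iii) $T$ satisfies \eqref{eq:sens}.

(iv) $\Var T(g)/n$ converges to \eqref{eq:UT}.

(v) $\E T(g)=o(\sqrt n)$.
\end{lemma}

\begin{proof}
(i) If $i$ is unsafe, then there are at most $\ell$ regular units, or at least $\ell$ others lie within $\delta$ of $i$, or at most $M$ of the $\ell$ closest belong to the other group. The number within $\delta$ is binomial with mean $O(n\delta)$. Given the scores, the treatments are independent with probabilities in $[c,1-c]$. Since $\ell\ge(M+n\delta)\log^2n$, all three events are negligible by Chernoff's bound.

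(ii) \emph{Poisson approximation.} We use two elementary bounds in total variation. A process of $n$ independent points, each present with probability at most $y$, is within $ny^2$ of the Poisson process with the same mean measure. The distance between two Poisson processes is at most the $L^1$ distance of their intensities.

Let unit 1 be regular, with score $p$ and treatment $d$. Put $h_n=n^{-1+\gamma/4}$ and $I_p=[p-h_n,p+h_n]$. Compare the scores and treatments of the other regular units in $I_p$ with a homogeneous Poisson process of rate $\lambda=nf(p)$ with independent Bernoulli$(p)$ treatments. By Lemma~\ref{lem:dist}(ii), the distance is
\[
\lesssim nh_n^2+h_n+nh_n\big(r_n+\text{the variations of $f_0$ and $f_1$ on }I_p\big).
\]
Its integral against $f(p)\,dp$ is $O(n^{-c})$. The set $\{f<n^{-\gamma/8}\}$ has mass at most $n^{-\gamma/8}$. For other $p$, the Poisson process has at least $2\ell$ points in each half of $I_p$, outside a negligible event. So, with probability $1-O(n^{-c})$, the variables $w_1^\ell$ and $\partial_1T$ are determined by $W_1$ and the units in $I_p$. Since $w_1^\ell\la1$, each of its conditional moments given $W_1$ is within $O(n^{-c})$, in $L^1$, of that of a point inserted in the Poisson process.

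\emph{The Poisson weight.} Place the inserted point at the origin, put $q=q_d(p)$ and $\omega=(1-q)/q$, and let $w$ be its weight under the rule \eqref{eq:rule} on the whole line. Call a point \emph{own} or \emph{opposite} according to whether its treatment is $d$.

Opposite points in $[0,\delta]$ contribute to $w$ at most their number divided by the number of own points in $[0,\delta]$, the origin included. An opposite point beyond $\delta$ can match the origin only if it precedes the $M$th own point to the right, and then it contributes at most $1/M$. The first bound is a Poisson variable divided by one plus an independent Poisson variable of comparable mean. The second total is at most an average of $M$ geometric variables. The left side is symmetric, so all moments of $w$ are uniformly bounded.

By the tail bounds in (i), outside a negligible event all points within $\ell$ ranks of the origin are safe and no other point matches the origin. So localisation changes the moments of $w$ negligibly.

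Each opposite point distributes total weight one. By stationarity and Mecke's formula, $\lambda q\,\E w=\lambda(1-q)$, that is, $\E w=\omega$.

In case (N), the points that match the origin are the opposite points in the interval reaching halfway to the $M$th own point on each side. Its length is $Z/(2\lambda q)$, where $Z$ has the Gamma$(2M,1)$ law. So $Mw$ is Poisson with mean $\omega Z/2$ given $Z$, and $\Var w=(\omega+\omega^2/2)/M$, as in Abadie and Imbens (2006).

In case (C), restrict to $f(p)\ge y$ for a fixed $y>0$, which omits mass at most $y$. Then $M^*=\max(M,2\lambda q\delta)\to\infty$. Put $x^*=M^*/(2\lambda q)$. The counts of either type of point in subintervals of $[-4x^*,4x^*]$ are uniformly within $o_P(M^*)$ of their means. So all opposite points within $2x^*$ of the origin have radius $x^*(1+o_P(1))$ and $M^*(1+o_P(1))$ matches. With probability tending to one, no other point matches the origin. Thus $w=2\lambda(1-q)x^*/M^*+o_P(1)=\omega+o_P(1)$, and $\Var w\to0$ by the moment bounds. As $|p-\pi(X_1)|\le r_n$, (ii) follows.

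\emph{Conditional means of the $R_i$.} Given which units are regular, and their scores and treatments, the $a_i$ are known. The $R_i$ of the regular units are then independent with means $\bar R_{D_i}(g_i)$, where $\bar R_d=\psi_d/f_d-\bar m_d$ is bounded. We have $f\lesssim f_d$. By Lemma~\ref{lem:dist}(ii) and (iii) and by \eqref{eq:b},
\begin{equation}\label{eq:Rbar}
\int|\bar R_d|f\lesssim\int|\psi_d-\bar m_df_d|\lesssim\rho_n+n^{-1/4}.
\end{equation}

(iii) Put $h(W_1)=\E[\partial_1T\mid W_1]$. We have $\partial_1T=a_1R_1+\sum_{j\ne1}(\partial_1a_j)R_j$, and in $h$ we may replace these $R_j$ by their conditional means. By exchangeability,
\[
\E\sum_{j\ne1}|\partial_1a_j|\,|\bar R_{D_j}(g_j)|=\E\Big[|\bar R_{D_1}(g_1)|\sum_{j\ne1}|\partial_ja_1|\Big]\la\rho_n+n^{-1/4}.
\]
With (ii) and $|h|\la1$, this gives $\E h(W_1)^2\lesssim n^{-c}$.

The expectation in \eqref{eq:sens} equals $\E[\partial_1T(\mathbf W)\,\partial_1T(\tilde{\mathbf W})]$. Condition on $W_1$ and $\tilde W_1$, regular with scores $p$ and $\tilde p$. The other pairs $(W_j,\tilde W_j)$ are independent. Given its level $k_1$ cell, the score of a regular $\tilde W_j$ has density $\lesssim2^{k_1}/b_j$. Since $p$ has a bounded density, the probability that some regular $j\ne1$ has both $g(X_j)\in I_p$ and $g(\tilde X_j)\in I_{\tilde p}$ is
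\[
\lesssim nh_n^22^{k_1}\E b_1^{-1}\lesssim n^{-\gamma/2}.
\]
If we remove such pairs, each pair contributes at most one point, marked by its treatment and covariates, to the disjoint union of the two windows. The approximating Poisson process has independent restrictions to the two windows. So the joint law of the two configurations is, on average, within $O(n^{-c})$ of the product of its marginals. These configurations determine the two factors with probability $1-O(n^{-c})$. Hence the expectation is $\E[h(W_1)h(\tilde W_1)]+O(n^{-c})\lesssim n^{-c}$.

(iv) By the Efron--Stein inequality, locality and \eqref{eq:Rbar}, the variance of $\sum_ia_i\bar R_{D_i}(g_i)$ is $\la n(\rho_n+n^{-1/4})$, and so is $o(n)$. The remainder of $T$ is a sum of conditionally independent centred terms. Its variance is
\[
n\E[a_1^2(R_1-\bar R_{D_1}(g_1))^2]=n\E[a_1^2R_1^2]+o(n).
\]
By Lemma~\ref{lem:dist}(iii), the bounded variable $R_1$, a function of $W_1$, converges in probability to $\mu_{D_1}(X_1)-m_{D_1}(\pi(X_1))$. Now apply (ii).

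(v) It suffices to treat $c_d=1$ and $c_{1-d}=0$. With sums over regular units,
\begin{multline*}
\E T=\E\sum_{j:D_j\ne d}\Big(\frac1{|\J^\ell(j)|}\sum_{i\in\J^\ell(j)}\bar R_d(g_i)-\bar R_d(g_j)\Big)\\
+\E\sum_j\big(\ind{D_j\ne d}-\ind{D_j=d}\,\omega_d(g_j)\big)\bar R_d(g_j).
\end{multline*}
In the second term, the bracket has conditional mean $1-\pi_d(X_j)/q_d(g_j)=O(r_n)$ given $X_j$. By \eqref{eq:Rbar}, this term is $O(nr_n(\rho_n+n^{-1/4}))=o(\sqrt n)$.

In the first term, empty match sets contribute negligibly by (i). Put $y=n^{-1/2+1/(4K)}$ and replace $\bar R_d$ by $\psi_d/(f_d\vee y)-\bar m_d$. This changes the function only where $f\lesssim y$. By Lemma~\ref{lem:dist}(iv), the cost is
\[
\la ny^{K/(K-1)}+n^{1/2-\epsilon/2}=n^{1/2-1/(4K-4)}+n^{1/2-\epsilon/2}.
\]
The new function has total variation $\lesssim1/y+n^{1/4}$ on $[0,1]$. Each gap between consecutive scores is crossed by the matches of at most $2\ell$ units. So the modified sum is $\la n^{1/2-1/(4K)}+n^{1/4}$ in absolute value. All these bounds are $o(\sqrt n)$.
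\end{proof}

\end{document}
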